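\documentclass[12pt]{article}
\usepackage{latexsym,amsfonts,amssymb,amsmath}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title{\bf The Minimum Permanent of a Singular Correlation Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Pierce conjectured that, among the singular correlation matrices of order $n$, the Gram matrix of the regular simplex has the smallest permanent. We prove this conjecture, with its equality case, for all sufficiently large $n$ and for $n=4$. In every order we show that a correlation matrix $A$ with smallest eigenvalue $\lambda$ satisfies $\per A\ge \e^{1-\lambda}/(2-\lambda)$. For each $\lambda$ this is the best bound that does not depend on the order. In particular, the infimum of the permanents of all singular correlation matrices is $\e/2$. The proofs combine the first-order conditions at a minimum point with contiguous relations between complex Gaussian moments.
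\end{abstract}

\section{Introduction and main result}

The permanent of a positive semidefinite Hermitian matrix is a Gaussian product moment. If $(Z_1,\dots,Z_n)$ is a centered circular complex Gaussian vector with covariance matrix $A$, then $\per A=\mathbf{E}[|Z_1\cdots Z_n|^2]$. Marcus \cite{Ma63} proved that $\per A\ge1$ for every \emph{correlation matrix}, that is, every positive semidefinite Hermitian matrix with unit diagonal, and Lieb \cite{Li66} extended this to block partitions. These inequalities underlie the solution of the complex linear polarization problem by Arias-de-Reyna \cite{Ar98}. Frenkel \cite{Fr08} found a real counterpart. The real Gaussian product inequality for all positive exponents was recently proved by Ouimet and Greaves \cite{OG26}; see Wang \cite{Wa26} for Wishart matrices.

All these inequalities are equalities for independent variables. It is natural to ask how much must be gained when the variables are \emph{linearly dependent}. Let $J$ be the all-ones matrix and let
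$$
Y_n=\frac{n}{n-1}I-\frac{1}{n-1}J
$$
be the Gram matrix of the regular simplex. Pierce's conjecture (see Grone and Pierce \cite{GP88}, and Frenzen and Fischer \cite{FF93}) asserts that every singular correlation matrix $A$ of order $n$ satisfies
\begin{equation}\label{pierce}
\per A\ge \per Y_n .
\end{equation}

Grone and Pierce \cite{GP88} proved that $\per A\ge\frac1n\sum_{i,j}|a_{ij}|^2$ for correlation matrices. For singular $A$ this gives
\begin{equation}\label{GP}
\per A\ge\frac{n}{n-1},
\end{equation}
which is (\ref{pierce}) for $n=2$ and $n=3$. Frenzen and Fischer \cite{FF93} showed that $\per Y_n$ decreases to $\e/2=1.359\ldots$, whereas the bound (\ref{GP}) tends to $1$. We know of no earlier proof of (\ref{pierce}) for any $n\ge4$, or of its asymptotic form.

Our approach comes from the proof of the three-dimensional Gaussian product inequality by Lan, Hu and Sun \cite{LHS20}. They reduce that inequality to linearly dependent variables and write the resulting moment as a hypergeometric function. They then go to its minimum point, where the vanishing derivative and the contiguous relations tie the moment to a moment of lower order. We carry out this last step with a whole matrix in place of their single parameter. At a minimum point the off-diagonal permanental cofactors factor as $-\kappa c_ic_j\per A$. Relations between the permanents obtained by deleting one or two rows then force a sharp lower bound on the multiplier $\kappa$.

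Conditions on the cofactors of an extremal matrix have a long history in the theory of permanents, going back to Marcus and Newman \cite{MN59}. Identity (\ref{basic}) below is standard. Together with the deletion of two rows, it also appears in Zhang's recent proof of Chollet's conjecture \cite[Lemma 2.2]{Zh26}.

We write $\mathcal{C}_n$ for the set of complex correlation matrices of order $n\ge2$, and $\mathcal{S}_n$ for the set of singular ones. Our main result is the following.

\begin{thm}\label{main}
Let $A\in\mathcal{S}_n$.

{\rm (i)} For every $n\ge 2$,
$$
\per A>\frac{\e}{2}\,\e^{1/(7n)}.
$$
The infimum of $\per A$ over all singular correlation matrices of all orders is $\e/2$.

{\rm (ii)} There is an absolute constant $n_0$ such that, if $n\ge n_0$ or $n=4$, then
$$
\per A\ge\per Y_n .
$$
Equality holds if and only if $A=DY_nD^*$ for a diagonal unitary matrix $D$.
\end{thm}

We have not computed $n_0$, and we do not prove (\ref{pierce}) in the finitely many orders $5\le n<n_0$. In those orders our result is part (i).

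Section 2 treats two special classes of matrices: those that satisfy the first-order conditions, and those that are close to a simplex. Section 3 proves a sharp bound in terms of the smallest eigenvalue (Theorem \ref{spectral}), which extends part (i), and then proves Theorem \ref{main}.

\section{Improved permanent inequalities for special cases}

Let $z$ be a standard complex Gaussian vector in $\mathbb{C}^n$. For holomorphic polynomials put $\ip{F}{G}=\mathbf{E}[F(z)\overline{G(z)}]$ and $\|F\|^2=\ip FF$. For linear forms, Wick's formula reads
$$
\ip{L_1\cdots L_k}{M_1\cdots M_k}=\per\big(\ip{L_i}{M_j}\big)_{i,j}.
$$
Let $\partial_L$ be the adjoint of multiplication by a linear form $L$. It is the derivation with $\partial_LM=\ip ML$ for linear $M$. For example, $\partial_{z_1}=\partial/\partial z_1$. The product rule gives
\begin{equation}\label{basic}
\ip{LF}{MG}=\ip LM\ip FG+\ip{\partial_MF}{\partial_LG}.
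\end{equation}

Given $A=(a_{ij})\in\mathcal{C}_n$, choose linear forms with $\ip{Z_i}{Z_j}=a_{ij}$. We write
$$
f=Z_1\cdots Z_n,\qquad f_i=f/Z_i,\qquad \partial_i=\partial_{Z_i},\qquad m=\per A=\|f\|^2 .
$$
The number $q_{ij}=\ip{f_i}{f_j}$ is the permanent of $A$ with row $i$ and column $j$ deleted. The matrix $Q=(q_{ij})$ is Hermitian, and $m=\sum_ja_{ij}q_{ij}$ for each $i$.

We denote by $A[S]$ the principal submatrix indexed by $S$, and by $A(j)$ and $A(i,j)$ the principal submatrices obtained by deleting the indicated indices. The empty matrix has permanent $1$. By (\ref{basic}),
\begin{equation}\label{one-row}
\per A=\per A(j)+\|\partial_jf_j\|^2 .
\end{equation}
Hence $\per A\ge\per A[S]\ge1$ for all $S$. Moreover, $\per A>\per A(j)$ if $a_{kj}\ne0$ for some $k\ne j$. Indeed, in coordinates with $Z_j=z_1$, the polynomial $f_j$ then has positive degree in $z_1$.

Conjugation by a diagonal unitary matrix changes neither the permanent nor the spectrum. We use it to make a chosen eigenvector real and nonnegative. We will also need the elementary inequality
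\begin{equation}\label{elem}
|1-y|\le \e^{y/2},\qquad y\ge0 .
\end{equation}

We begin with the model matrices. For $0\le u\le1$, the matrix $Y_n(u)=I+u(Y_n-I)$ belongs to $\mathcal{C}_n$ and has smallest eigenvalue $1-u$.

\begin{pro}\label{model}
Let $x=u/(n-1)$. Then
$$
\per Y_n(u)=(1+x)^n\,{}_2F_0\Big(-n,1;\,;\frac{x}{1+x}\Big)=\int_0^\infty(1+x-xt)^n\e^{-t}\,dt,
$$
and $\per Y_n(u)\to \e^u/(1+u)$ as $n\to\infty$.
\end{pro}

\noindent{\bf Proof.} Since $Y_n(u)=(1+x)I-xJ$, its permanent is $\sum_k\binom nk k!(-x)^k(1+x)^{n-k}$. This gives both formulas. We have $nx/(1+x)\le1$, so by (\ref{elem}) the integrand is at most $(1+x)^n\e^{-t/2}$ in absolute value. It converges pointwise to $\e^{u(1-t)-t}$, and dominated convergence gives the limit. \hfill$\square$

\medskip

In particular, $\per Y_3=3/2$ and $\per Y_4=40/27$.

\begin{rem}
{\rm If $P_k=\int_0^\infty(1+x-xt)^k\e^{-t}dt$, integration by parts gives the contiguous relation
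$$
P_n=\big(1-(n-1)x\big)P_{n-1}+(n-1)x(1+x)P_{n-2}.
$$
The next subsection finds substitutes for this relation at an arbitrary stationary matrix.}
\end{rem}

\subsection{The stationary case}

Let $0<u\le1$ and $\kappa\ge0$. We call $A\in\mathcal{C}_n$ \emph{stationary with parameters} $(u,\kappa)$ if there is a unit vector $c$ with nonnegative real entries such that
\begin{equation}\label{stat}
Ac=(1-u)c,\qquad q_{ij}=-\kappa m\,c_ic_j\quad(i\ne j).
\end{equation}
For such a matrix and $i\neq j$, put
$$
p_i=c_i^2,\qquad r_{ij}=-c_ic_j\re a_{ij},\qquad \delta_{ij}=\frac{\per A(i,j)}{m}.
$$
The eigenvalue equation and the expansion $m=\sum_ja_{ij}q_{ij}$ give
\begin{equation}\label{rows}
\sum_{j\ne i}r_{ij}=up_i,\qquad q_{ii}=m(1-\kappa up_i).
\end{equation}

\begin{lem}\label{pair}
Let $A$ be stationary with parameters $(u,\kappa)$, and suppose that $m<2$. Then for $i\ne j$,
\begin{equation}\label{pair-1}
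\delta_{ij}\ge1-\kappa u(p_i+p_j),\qquad |\delta_{ij}a_{ij}+\kappa c_ic_j|\le\kappa u\,c_ic_j .
\end{equation}
In particular,
\begin{equation}\label{pair-2}
0\le\delta_{ij}r_{ij}\le(1+u)\kappa p_ip_j,\qquad \delta_{ij}|a_{ij}|^2\le2\kappa r_{ij}.
\end{equation}
\end{lem}

\noindent{\bf Proof.} Write $a=a_{ij}$, $\delta=\delta_{ij}$, $\eta=1-\delta$, $g=c_ic_j$ and $s=p_i+p_j$. Put
$$
\Gamma=2\kappa r_{ij}-|a|^2\delta,\qquad\mbox{so that}\qquad |\delta a+\kappa g|^2=\kappa^2g^2-\delta\Gamma .
$$
Since $1\le\per A(i,j)\le m<2$, we have $0\le\eta<\delta$.

Let $h=f/(Z_iZ_j)$, $\chi_i=\partial_ih$ and $\chi_j=\partial_jh$. Then $\|h\|^2=m\delta$, $f_j=Z_ih$ and $f_i=Z_jh$. Apply (\ref{basic}) to $q_{jj}$, $q_{ii}$ and $q_{ji}$, and use (\ref{stat}) and (\ref{rows}). We obtain
\begin{equation}\label{chi}
\frac{\|\chi_i\|^2}{m}=\eta-\kappa up_j,\qquad
\frac{\|\chi_j\|^2}{m}=\eta-\kappa up_i,\qquad
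\frac{\ip{\chi_j}{\chi_i}}{m}=-(\delta a+\kappa g).
\end{equation}
Next, $\partial_if_i=\bar ah+Z_j\chi_i$. So (\ref{one-row}) and (\ref{basic}) give
$$
m\kappa up_i=\|\partial_if_i\|^2=|a|^2m\delta+2\re\big(\bar a\ip{\chi_j}{\chi_i}\big)+\|\chi_i\|^2+\|\partial_j\chi_i\|^2 .
$$
Dropping the last term and inserting (\ref{chi}), we find
\begin{equation}\label{first}
\eta-\kappa us\le-\Gamma .
\end{equation}
The Cauchy--Schwarz inequality for $\chi_i$ and $\chi_j$, followed by (\ref{first}), yields
$$
\kappa^2g^2-\delta\Gamma\le\eta(\eta-\kappa us)+\kappa^2u^2g^2\le-\eta\Gamma+\kappa^2u^2g^2 .
$$
That is,
$$
(\delta-\eta)\Gamma\ge\kappa^2(1-u^2)g^2 .
$$
As $\delta>\eta$, it follows that $\Gamma\ge0$, and then that $\delta\Gamma\ge\kappa^2(1-u^2)g^2$. The latter is the second inequality in (\ref{pair-1}). The first one follows from (\ref{first}) and $\Gamma\ge0$.

Taking real parts in the second inequality of (\ref{pair-1}) gives the bounds on $\delta_{ij}r_{ij}$. The last inequality in (\ref{pair-2}) is $\Gamma\ge0$. \hfill$\square$

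\medskip

For $0\le u\le1$ define
$$
\varphi_n(u)=\frac{u}{1+u-\frac1n(1-u)(1+2u)},\qquad \Phi_n(u)=\exp\int_0^u\varphi_n(t)\,dt .
$$
The denominator equals $(1-\frac1n)(1+u)+\frac2nu^2$, so it is positive. The function $\Phi_n(u)$ increases with $u$ and does not increase with $n$. Since $\varphi_2(t)\le2t/(1+t^2)$, we have $\Phi_n(u)\le2$.

\begin{thm}\label{kappa}
Let $A\in\mathcal{C}_n$ be stationary with parameters $(u,\kappa)$, and suppose that $m<2$. Then $\kappa\ge\varphi_n(u)$.
\end{thm}

\noindent{\bf Proof.} Choose $i$ with $p_i=p:=\max_jp_j$. By (\ref{pair-1}), $\delta_{ij}\ge1-2\kappa up$ for all $j\ne i$. By (\ref{rows}) and (\ref{pair-2}),
$$
(1-2\kappa up)\,up\le\sum_{j\ne i}\delta_{ij}r_{ij}\le(1+u)\kappa p(1-p).
$$
Dividing by $p$ and rearranging gives
$$
u\le\kappa\big[1+u-p(1-u)(1+2u)\big].
$$
The result follows because $p\ge1/n$. \hfill$\square$

\medskip

We now show that singular minimizers are stationary. Let $\mu_n$ be the minimum of the permanent on the compact set $\mathcal{S}_n$. Taking a direct sum with the matrix $(1)$ shows that $\mu_{n+1}\le\mu_n$. In particular, $\mu_n\le3/2$ for $n\ge3$.

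\begin{lem}\label{minimizer}
Let $n\ge3$ and let $A\in\mathcal{S}_n$ satisfy $\per A=\mu_n$. After a diagonal unitary conjugation, $A$ is stationary with parameters $(1,\kappa)$ for some $\kappa\ge1/2$. Moreover, for $i\ne j$,
\begin{eqnarray}
r_{ij}&\ge&2\kappa p_ip_j,\label{merge}\\
m(p_i+p_j)&\ge&(p_i+p_j+2r_{ij})\per A(i,j).\label{difference}
\end{eqnarray}
\end{lem}

\noindent{\bf Proof.} We may assume that $Ac=0$ for a nonnegative unit vector $c$. Then $\sum_kc_kZ_k=0$. If $c_j>0$, row $j$ has a nonzero off-diagonal entry, so $\per A(j)<\mu_n\le\mu_{n-1}$. Hence $A(j)$ is nonsingular, and the kernel of $A$ is spanned by $c$.

Let $\mathcal{L}$ be the span of $Z_1,\dots,Z_n$, which has dimension $n-1$. Replacing $Z_i$ by any unit form in $\mathcal{L}$ gives another matrix in $\mathcal{S}_n$. Therefore the Hermitian form $L\mapsto\|Lf_i\|^2-m\|L\|^2$ is nonnegative on $\mathcal{L}$. It vanishes at $Z_i$, so $Z_i$ lies in its kernel. Testing against $Z_k$, we get
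$$
m\,a_{ik}=\ip{f}{Z_kf_i}=\ip{\partial_kf}{f_i}=\sum_ja_{jk}q_{ji}.
$$
Thus $A^{T}(mI-Q)=0$. The kernel of $A^T=\bar A$ is also spanned by $c$, and $mI-Q$ is Hermitian. Hence $mI-Q=\kappa m\,cc^T$ for a real number $\kappa$, and $\kappa\ge0$ by (\ref{one-row}). So $A$ is stationary, and Theorem \ref{kappa} gives $\kappa\ge\varphi_n(1)=1/2$.

Let $h=f/(Z_iZ_j)$, $s=p_i+p_j$ and $W=c_iZ_i+c_jZ_j$. Then
$$
\|W\|^2=s-2r_{ij},\qquad \|Wh\|^2=\|c_if_j+c_jf_i\|^2=m(s-4\kappa p_ip_j).
$$
The $n-1$ forms $W$ and $Z_k$ $(k\ne i,j)$ are linearly dependent. Hence $\|Wh\|^2\ge\mu_{n-1}\|W\|^2\ge m\|W\|^2$, which is trivial if $W=0$. This proves (\ref{merge}).

Finally, let $T=c_iZ_j-c_jZ_i$. Then
$$
\|T\|^2=s+2r_{ij},\qquad\|Th\|^2=\|c_if_i-c_jf_j\|^2=m\big(s-\kappa(p_i-p_j)^2\big)\le ms.
$$
By (\ref{basic}), $\|Th\|^2\ge\|T\|^2\|h\|^2$, which proves (\ref{difference}). \hfill$\square$

\subsection{The nearly symmetric case}

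For a matrix $B$, let $\|B\|$ be its Frobenius norm. In the next theorem, the choice $w_j=1/n$, $B=0$ gives exactly $\per Y_n$. The weights are only assumed to be small, and need not be comparable to each other.

\begin{thm}\label{local}
There is an absolute constant $\varepsilon>0$ with the following property. Let $w_1,\dots,w_n\in[0,\varepsilon]$ have sum $1$, and put $b_j=\sqrt{w_j}$. Let $B$ be a Hermitian matrix with zero diagonal such that $Bb=0$ and $\|B\|\le\varepsilon$. Then
$$
\frac{\per(I-bb^T+B)}{\prod_j(1-w_j)}\ge\per Y_n+\frac14\Big(\|B\|^2+\sum_j\big(w_j-\tfrac1n\big)^2\Big).
$$
\end{thm}

\noindent{\bf Proof.} Put $\beta=\|B\|$ and $V=\sum_j(w_j-1/n)^2$. In this proof, $o(1)$ denotes a quantity that tends to $0$ as $\varepsilon\to0$, uniformly in $n$, $w$, $B$ and all indices. For $S\subset\{1,\dots,n\}$ define
$$
I_k(S)=\int_0^\infty t^k\e^{-t}\prod_{v\notin S}(1-w_vt)\,dt .
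$$
By (\ref{elem}), the product is at most $\e^{t/2}$ in absolute value. If $|S|\le4$, it converges to $\e^{-t}$ uniformly on bounded intervals as $\varepsilon\to0$. Hence, for $|S|\le4$,
\begin{equation}\label{Ik}
I_0(S)=\tfrac12+o(1),\qquad I_1(S)=\tfrac14+o(1),\qquad I_2(S)=\tfrac14+o(1).
\end{equation}
Also $\prod_j(1-w_j)=\e^{-1}+o(1)$.

Expand the permanent according to the set $G$ of arcs $i\to j$ on which an entry $B_{ij}$ is chosen. This set is a vertex-disjoint union of directed cycles of length at least two and directed paths with at least one arc. Write $v(G)$ for its vertex set and $\ell(G)$ for its number of paths.

The remaining factor is the permanent of a submatrix of $I-bb^T$. Its rows are indexed by the vertices outside $v(G)$ and the last vertices of the paths. Its columns are indexed by the vertices outside $v(G)$ and the first vertices of the paths. If $k$ entries are taken from $-bb^T$, they can be matched in $k!=\int_0^\infty t^k\e^{-t}dt$ ways. Therefore
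\begin{equation}\label{expansion}
\per(I-bb^T+B)=\sum_G\ \prod_{(i\to j)\in G}B_{ij}\prod_{\mbox{\scriptsize paths of }G}(-b_{\rm first}b_{\rm last})\ I_{\ell(G)}\big(v(G)\big).
\end{equation}
We sort the terms by the number of arcs.

\medskip\noindent\emph{No arcs.} Put $F(w)=I_0(\emptyset)/\prod_j(1-w_j)$. The derivative of $(1-yt)/(1-y)$ in $y$ is $(1-t)/(1-y)^2$. A direct computation then gives
$$
\frac{\partial F}{\partial w_i}-\frac{\partial F}{\partial w_j}=(w_i-w_j)K_{ij}(w),
$$
where
$$
K_{ij}(w)=\frac{\int_0^\infty(1-t)\big(1+t-t(w_i+w_j)\big)\e^{-t}\prod_{v\ne i,j}(1-w_vt)\,dt}{(1-w_i)(1-w_j)\prod_v(1-w_v)}=\frac{\e}{4}+o(1)
$$
by (\ref{Ik}). The segment $w_j(\tau)=\frac1n+\tau(w_j-\frac1n)$, $0\le\tau\le1$, stays in $[0,\varepsilon]^n$. Along it,
$$
\frac{d}{d\tau}F(w(\tau))=\frac{\tau}{n}\sum_{i<j}(w_i-w_j)^2K_{ij}(w(\tau))=\Big(\frac{\e}{4}+o(1)\Big)\tau V .
$$
Since $F(w(0))=\per Y_n$, we obtain
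\begin{equation}\label{zero}
F(w)=\per Y_n+\Big(\frac{\e}{8}+o(1)\Big)V .
\end{equation}

\medskip\noindent\emph{One arc.} Put $x_{ij}=b_iB_{ij}b_j$. All row sums and column sums of $(x_{ij})$ vanish, and $\sum_{i,j}|x_{ij}|\le\beta$. The terms with one arc add up to $-\sum_{i\ne j}x_{ij}I_1(\{i,j\})$. For each $i$ fix an index $k=k(i)\ne i$. For $j\ne i$,
\begin{eqnarray*}
I_1(\{i,j\})&=&I_1(\{i,k\})+(w_j-w_k)I_2(\{i,j,k\})\\
&=&\Big(I_1(\{i,k\})-\frac{w_k}{4}\Big)+\frac{w_j}{4}+o(1)\sqrt V,
\end{eqnarray*}
because $|w_j-w_k|\le\sqrt{2V}$. The first term on the last line depends only on $i$, and the second only on $j$. Both disappear on summation against $x_{ij}$. So the terms with one arc contribute $o(1)\beta\sqrt V$.

\medskip\noindent\emph{Two arcs.} The cycles of length two contribute
$$
\sum_{i<j}|B_{ij}|^2I_0(\{i,j\})=\Big(\frac14+o(1)\Big)\beta^2 .
$$

The paths with two arcs contribute $-\sum b_iB_{ij}B_{jk}b_kI_1(\{i,j,k\})$, summed over distinct indices. Since $\sum|b_iB_{ij}B_{jk}b_k|\le\beta^2$, replacing $I_1$ by $1/4$ costs $o(1)\beta^2$. The sum of $b_iB_{ij}B_{jk}b_k$ over all indices is zero. Its nonzero terms with a repeated index have $i=k$, and they add up to at most $\varepsilon\beta^2$. So these paths contribute $o(1)\beta^2$.

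Pairs of disjoint arcs contribute $\frac12\sum x_{ij}x_{kl}I_2(\{i,j,k,l\})$, summed over distinct indices. Again, replacing $I_2$ by $1/4$ costs $o(1)\beta^2$, and the sum of $x_{ij}x_{kl}$ over all indices is zero. The terms with a repeated index have absolute sum at most
$$
4\sum_v\Big(\sum_j|x_{vj}|\Big)^2\le4\sum_vw_v\sum_j|B_{vj}|^2\le4\varepsilon\beta^2 .
$$
So these pairs also contribute $o(1)\beta^2$.

\medskip\noindent\emph{Three or more arcs.} We may assume $0<\beta\le1/5$. Let $\widetilde B=(|B_{ij}|/(5\beta))$. Then $\tr\widetilde B^k\le5^{-k}$ for $k\ge2$, and $b^T\widetilde B^kb\le5^{-k}$ for $k\ge1$. Dropping the requirement that the components of $G$ be disjoint, we get
$$
\sum_G\prod_{(i\to j)\in G}\widetilde B_{ij}\prod_{\rm paths}(t\,b_{\rm first}b_{\rm last})
\le\exp\Big(\sum_{k\ge2}\frac{\tr\widetilde B^k}{k}+t\sum_{k\ge1}b^T\widetilde B^kb\Big)\le \e^{1+t/4}.
$$
Hence the terms of (\ref{expansion}) with at least three arcs have absolute sum at most
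$$
(5\beta)^3\int_0^\infty \e^{-t}\e^{t/2}\e^{1+t/4}\,dt=500\,\e\,\beta^3=o(1)\beta^2.
$$

Combining these estimates with (\ref{zero}), we obtain
$$
\frac{\per(I-bb^T+B)}{\prod_j(1-w_j)}=\per Y_n+\frac{\e}{8}V+\frac{\e}{4}\beta^2+o(1)(V+\beta^2).
$$
Since $\e/8>1/4$, the theorem holds for small $\varepsilon$. \hfill$\square$

\section{Proof of Theorem \ref{main} and extension}

\begin{thm}\label{spectral}
Let $A\in\mathcal{C}_n$ have smallest eigenvalue $1-u$. Then
\begin{equation}\label{spectral-1}
\per A\ge\Phi_n(u)\ge\frac{\e^u}{1+u}\exp\Big(\frac1n\int_0^u\frac{t(1-t)(1+2t)}{(1+t)^2}\,dt\Big).
\end{equation}
For each $u\in[0,1]$, the number $\e^u/(1+u)$ is the infimum of the permanent over the correlation matrices of all orders with smallest eigenvalue $1-u$.
\end{thm}

\noindent{\bf Proof.} The second inequality in (\ref{spectral-1}) follows by integrating
$$
\varphi_n(t)\ge\frac{t}{1+t}+\frac{t(1-t)(1+2t)}{n(1+t)^2}.
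$$
The last assertion then follows from the first inequality and Proposition \ref{model}.

To prove the first inequality, let $\lambda(A)\in[0,1]$ denote the smallest eigenvalue, and fix $0<\theta<1$. It suffices to show that the continuous function
$$
\Psi(A)=\log\per A-\theta\log\Phi_n\big(1-\lambda(A)\big)
$$
is nonnegative on $\mathcal{C}_n$, since we can then let $\theta\to1$.

Suppose that $\Psi$ has a negative minimum at $A$, and put $u=1-\lambda(A)$. Since $\per A\ge1$ and $\Phi_n\le2$, we have $u>0$ and $m<2$. We show that, after a diagonal unitary conjugation, $A$ is stationary with parameters $(u,\kappa)$ and $\kappa\le\theta\varphi_n(u)$. This contradicts Theorem \ref{kappa}.

\medskip\noindent\emph{Case 1:} $u<1$. Let $c$ be a unit eigenvector for $1-u$, which we may take to be nonnegative. Let $H=(h_{ij})$ be Hermitian with zero diagonal. Since $A$ is positive definite, $A+\tau H\in\mathcal{C}_n$ for small real $\tau$. Also $1-\lambda(A+\tau H)\ge u-\tau c^THc$. Therefore the smooth function
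$$
\tau\mapsto\log\per(A+\tau H)-\theta\log\Phi_n(u-\tau c^THc)
$$
is at least $\Psi(A+\tau H)\ge\Psi(A)$, with equality at $\tau=0$. Its derivative at $0$ vanishes:
$$
\sum_{i\ne j}h_{ij}\Big(\frac{q_{ij}}{m}+\theta\varphi_n(u)c_ic_j\Big)=0 .
$$
Taking $h_{ij}$ to be the complex conjugate of the bracket shows that each bracket is zero. Thus (\ref{stat}) holds with $\kappa=\theta\varphi_n(u)$.

\medskip\noindent\emph{Case 2:} $u=1$. Then $A$ minimizes the permanent on $\mathcal{S}_n$, and $n\ge3$ because $m<2$. By Lemma \ref{minimizer}, $A$ is stationary with parameters $(1,\kappa)$. For $0\le t\le1$, the matrix $A_t=I+t(A-I)$ lies in $\mathcal{C}_n$ and has smallest eigenvalue $1-t$. Since $\Psi(A_t)\ge\Psi(A_1)$, the left derivative at $t=1$ is nonpositive. By (\ref{stat}) and (\ref{rows}), this derivative equals
$$
\frac1m\sum_{i\ne j}a_{ij}q_{ij}-\theta\varphi_n(1)=\kappa-\theta\varphi_n(1).
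$$
Hence $\kappa\le\theta\varphi_n(1)$, as required. \hfill$\square$

\medskip

It follows that
\begin{equation}\label{mu}
\frac{\e}{2}<\Phi_n(1)\le\mu_n\le\per Y_n\longrightarrow\frac{\e}{2}.
\end{equation}
We use this to place the minimizers of large order within reach of Theorem \ref{local}.

\begin{lem}\label{close}
For each $n\ge3$, let $A\in\mathcal{S}_n$ be a minimizer of the permanent, normalized as in Lemma \ref{minimizer}. Then, as $n\to\infty$,
$$
\max_jp_j\to0,\qquad \sum_{i\ne j}|a_{ij}+c_ic_j|^2\to0 .
$$
\end{lem}

\noindent{\bf Proof.} We first show that $\kappa\to1/2$. Let $S_0$ be the support of $c$. The matrix $A[S_0]$ is singular, so $\mu_{|S_0|}\le\per A[S_0]\le\mu_n$. By (\ref{mu}), $|S_0|\to\infty$. Choose $i\in S_0$ with $p_i\le1/|S_0|$. Summing (\ref{merge}) over $j\ne i$ and using (\ref{rows}), we get $2\kappa(1-p_i)\le1$. Since $\kappa\ge1/2$, this gives $\kappa\to1/2$.

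Now choose $i$ with $p_i=p:=\max_jp_j$. By (\ref{rows}) and (\ref{pair-2}),
\begin{equation}\label{maxrow}
1\le2\kappa\sum_{j\ne i}\frac{p_j}{\delta_{ij}} .
\end{equation}
Since $\delta_{ij}\ge1/m\ge2/3$, we have $1\le3\kappa(1-p)$. Hence $2\kappa p\le1/2$ for large $n$. By (\ref{pair-1}),
$$
\frac{1}{\delta_{ij}}\le\frac{1}{1-\kappa(p+p_j)}\le\frac{1}{1-2\kappa p}-\kappa(p-p_j).
$$
Inserting this in (\ref{maxrow}), we obtain
\begin{equation}\label{spread}
2\kappa^2\sum_jp_j(p-p_j)\le\frac{2\kappa(1-p)}{1-2\kappa p}-1=\frac{2\kappa-1}{1-2\kappa p}\longrightarrow0 .
\end{equation}

Suppose that $p\ge\gamma>0$ along a subsequence. Let $S=\{j:p_j\ge\gamma/2\}$ and $\rho=\sum_{j\notin S}p_j$. Then $|S|\le N:=\lfloor2/\gamma\rfloor$, and $\rho\to0$ by (\ref{spread}). Since $\sum_jc_jZ_j=0$ and all $r_{jk}$ are nonnegative,
$$
\Big\|\sum_{j\in S}c_jZ_j\Big\|^2=\Big\|\sum_{j\notin S}c_jZ_j\Big\|^2\le\rho .
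$$
So the smallest eigenvalue of $A[S]$ is at most $\rho/(1-\rho)$, which tends to $0$. In particular, $|S|\ge2$ eventually. Along the subsequence, Theorem \ref{spectral} gives
$$
\liminf\mu_n\ge\liminf\per A[S]\ge\Phi_N(1)>\frac{\e}{2},
$$
contrary to (\ref{mu}). Thus $p\to0$.

Finally, $\sum_{i\ne j}r_{ij}=1$. By (\ref{pair-1}) and (\ref{pair-2}),
$$
\sum_{i\ne j}|a_{ij}+c_ic_j|^2=\sum_{i\ne j}|a_{ij}|^2-2+\sum_{i\ne j}p_ip_j\le\frac{2\kappa}{1-2\kappa p}-1\longrightarrow0 .
$$
\hfill$\square$

\vskip 0.4cm

\noindent{\bf Proof of Theorem \ref{main}.}

Part (i) is the case $u=1$ of Theorem \ref{spectral}, because
$$
\int_0^1\frac{t(1-t)(1+2t)}{(1+t)^2}\,dt=5-7\log2>\frac17 .
$$
For part (ii), let $A$ minimize the permanent on $\mathcal{S}_n$, normalized as in Lemma \ref{minimizer}. It suffices to show that $A=Y_n$.

\medskip\noindent\emph{Case 1: $n$ is large.} By Lemma \ref{close}, we may assume that $p=\max_jp_j\le1/4$. For $0\le\nu\le1$, let $w_j\in[0,1/2]$ solve $w_j(1-w_j)=\nu p_j$. The sum $\sum_jw_j$ is continuous in $\nu$. It is $0$ at $\nu=0$ and at least $1$ at $\nu=1$. Choose $\nu$ so that $\sum_jw_j=1$. Then $w_j\le2p$ and $\nu=1-\sum_jw_j^2$, so $\max_jw_j\to0$ and $\nu\to1$ as $n\to\infty$.

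Put $b_j=\sqrt{w_j}$, $d_j=\sqrt{1-w_j}$, $\Delta={\rm diag}(d_1,\dots,d_n)$ and
$$
B=\Delta A\Delta-I+bb^T .
$$
This matrix is Hermitian with zero diagonal. Since $\Delta b=\sqrt\nu\,c$ and $Ac=0$, we have $Bb=0$. For $i\ne j$,
$$
B_{ij}=d_id_j(a_{ij}+c_ic_j)+b_ib_j\Big(1-\frac{d_i^2d_j^2}{\nu}\Big),
$$
so $\|B\|\to0$ by Lemma \ref{close}. These limits hold for every sequence of minimizers. Hence there is an $n_0$ such that Theorem \ref{local} applies to every minimizer of order $n\ge n_0$. It gives
$$
\per Y_n\ge\per A=\frac{\per(I-bb^T+B)}{\prod_j(1-w_j)}\ge\per Y_n+\frac14\Big(\|B\|^2+\sum_j\big(w_j-\tfrac1n\big)^2\Big).
$$
Therefore $B=0$ and $w_j=1/n$ for all $j$, which means that $A=Y_n$.

\medskip\noindent\emph{Case 2: $n=4$.} Here $m\le\per Y_4=40/27$. To each of the three splittings of $\{1,2,3,4\}$ into pairs $\{i,j\}$ and $\{k,l\}$, attach the number
$$
\sigma=\|c_iZ_i+c_jZ_j\|^2=\|c_kZ_k+c_lZ_l\|^2 .
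$$
These three numbers add up to $\sum_{j=2}^4(p_1+p_j-2r_{1j})=1$.

Take any splitting with $\sigma\le1/3$, labelled so that $s=p_i+p_j\ge1/2$, and let $s'=1-s$. We have $\sigma=s-2r_{ij}=s'-2r_{kl}\le s'$. By (\ref{difference}),
\begin{equation}\label{four}
m\ge\Big(2-\frac{\sigma}{s}\Big)\big(1+|a_{kl}|^2\big).
\end{equation}
If $s'<1/3$, this gives $m\ge2-s'/s>3/2$, which is impossible. So $y=1/(3s')$ lies in $[2/3,1]$.

From $s'-\sigma=2r_{kl}\le s'|a_{kl}|$ we get $|a_{kl}|\ge1-y$. Also
$$
2-\frac\sigma s\ge2-\frac1{3s}=\frac{5y-2}{3y-1}.
$$
Thus (\ref{four}) gives
$$
m\ge\frac{(5y-2)(y^2-2y+2)}{3y-1}=\frac{40}{27}+\frac{(3y-2)(45y^2-78y+34)}{27(3y-1)} .
$$
The quadratic $45y^2-78y+34$ has discriminant $-36$, so it is positive. Hence $m=40/27$, and equality holds throughout. This forces $y=2/3$, $s=1/2$, $\sigma=1/3$ and $|a_{kl}|=1/3$.

No splitting therefore has $\sigma<1/3$, so all three have $\sigma=1/3$. The argument then applies to every splitting, with either labelling. It follows that $p_j=1/4$ for all $j$, and that $|a_{kl}|=1/3$ and $r_{kl}=1/12$ for all $k\ne l$. Hence $a_{kl}=-1/3$, and $A=Y_4$. \hfill$\square$

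\medskip

We close with two consequences. The first is a quantitative product inequality for linearly dependent Gaussian variables. The second concerns the Laplacian ratio of Brualdi and Goldwasser \cite{BG84}.

\begin{cor}
{\rm (i)} Let $X_1,\dots,X_n$ be linearly dependent, jointly Gaussian, centered random variables with positive variances, either real or circular complex. Then
$$
\mathbf{E}\big[|X_1\cdots X_n|^2\big]>\frac{\e}{2}\prod_{j=1}^n\mathbf{E}\big[|X_j|^2\big].
$$
In the complex case, $\e/2$ is the best constant valid for all $n$.

{\rm (ii)} Let $L$ be the Laplacian matrix of a simple graph with positive degrees $d_1,\dots,d_n$. Then $\per L/(d_1\cdots d_n)>\e/2$. For $n\ge n_0$, the complete graph is the unique minimizer of this ratio.
\end{cor}

\noindent{\bf Proof.} In (i), normalize the variances and let $A\in\mathcal{S}_n$ be the covariance matrix. In the complex case the left side equals $\per A$. In the real case it is the hafnian of $\left(\begin{smallmatrix}A&A\\A&A\end{smallmatrix}\right)$, which is at least $\per A$ by Frenkel's inequality \cite{Fr08}. Now apply Theorem \ref{main}(i).

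In (ii), the ratio is the permanent of the singular correlation matrix $(L_{ij}/\sqrt{d_id_j})$. For the complete graph this matrix is $Y_n$. For every other graph it has a zero entry, so it is not of the form $DY_nD^*$. Theorem \ref{main} gives both assertions. \hfill$\square$

\end{document}
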